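\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definitions}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\qed}{\hspace*{\fill} $\Box$}

\title{Every graph of polynomial expansion has a cheap balanced separator with few outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the vertices of a graph have costs.
Dvo\v{r}\'ak conjectured that, in a class of polynomial expansion, there is always a balanced separator which carries at most a $1/t$ fraction of the total cost once a bounded number of its vertices, called outliers, are disregarded.
The previous bounds on the number of outliers grow with the size of the graph.
We prove the conjecture.
If the clique minors of depth $r$ have order $O(r^c)$, then $O((t\log t)^{2c+1})$ outliers suffice, and this is optimal up to a factor $O(\log t)$.
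The separator is found by a deterministic polynomial-time algorithm.
We also show that a bounded number of outliers suffices in every class of subexponential expansion, and in every subgraph-closed class with $O(n)$ edges and separators of size $o(n/\log\log n)$.
Steps of the proofs resemble the contraction and hub truncation that Ito used for testing properties of scale-free multigraphs.
\end{abstract}

\section{Introduction}

Cutting a large graph into pieces at a small expense is a basic step in algorithm design.
It underlies divide-and-conquer methods~\cite{LT80}, and also the constant-time testers for hyperfinite graphs~\cite{NS13}.
When the expense is the number of deleted vertices, the situation is well understood.
Planar graphs~\cite{LT79} and minor-free graphs~\cite{AST90} have balanced separators of size $O(\sqrt n)$.
More generally, a hereditary class has separators of size $O(n^{1-\delta})$ for some $\delta>0$ if and only if it has polynomial expansion~\cite{PRS94,DN16}.

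Often, however, some vertices are more expensive than others.
For instance, if we pay for deleted edges, then the cost of a vertex is its degree.
Now hubs become an obstacle: every balanced separator of a star carries a constant fraction of the total degree.
The natural remedy is to allow a few vertices to be deleted for free.
Dvo\v{r}\'ak~\cite{Dvo18,Dvo22} conjectured that a constant number of such vertices is enough in every class of polynomial expansion.
He proved bounds that are polylogarithmic in $n$, and later bounds of order $\log\log\cdots\log n$.

Hubs are also the obstacle in Ito's work on property testing of scale-free multigraphs~\cite{Ito15}.
He partitions a graph by repeatedly contracting cliques, and pays for the partition in two ways.
A contracted cluster is cut off as soon as its boundary is small compared with the cluster itself.
The hubs are removed separately, and this is affordable because the tail of their distribution is a convergent series.
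In his setting, the cliques and the tail bound are assumptions on the input.
We show that in a graph of polynomial expansion analogues of both can be \emph{produced}, for arbitrary costs, by contracting the most expensive vertices first.
This gives the following result (Theorem~\ref{th:main}):

\begin{quote}
{\em In a class of polynomial expansion, every graph has a balanced separator that consists of $\mathrm{poly}(t)$ vertices and a set carrying at most $1/t$ of the total cost.}
\end{quote}

\subsection{Definitions}

Graphs are finite and simple.
We write $G=(V,E)$ and $n=|V|$, and $\log$ has base two.
For $f:V\to\mathbb{R}_{\ge0}$ and $X\subseteq V$, let $f(X)=\sum_{v\in X}f(v)$.
For $R,X\subseteq V$, let $N_R(X)$ be the set of vertices of $R\setminus X$ with a neighbor in $X$.
We use two such functions: a \emph{weight} $w$, which measures balance, and a \emph{cost} $\rho$, which measures expense.

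\begin{df}[balanced separators]
A set $S\subseteq V$ is a {\em $w$-balanced separator} if every component of $G-S$ has weight at most $w(V)/2$.
For $w\equiv1$ it is called a {\em balanced separator}.
\end{df}

A superset of a $w$-balanced separator is again one.
The constant $2/3$ is often used in place of $1/2$, and all our results hold for both conventions.

\begin{df}[outliers~\cite{Dvo22}]
A set $S$ is {\em $(\rho/t)$-cheap with $q$ outliers} if there is a set $Z\subseteq S$ with $|Z|\le q$ and $\rho(S\setminus Z)\le\rho(V)/t$.
Let $\eta(G,t)$ be the least $q$ such that, for all $w$ and $\rho$, the graph $G$ has a $w$-balanced separator that is $(\rho/t)$-cheap with $q$ outliers.
\end{df}

\begin{df}[expansion]
A {\em depth-$r$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint subgraphs of radius at most $r$.
Let $\nabla_r(G)$ be the largest ratio of edges to vertices in a depth-$r$ minor, and let $\omega_r(G)$ be the largest order of a complete depth-$r$ minor.
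A class has {\em polynomial expansion} if one polynomial in $r$ bounds $\nabla_r(G)$ for all its members.
For $a\ge1$ and $c\ge0$, let ${\cal K}(a,c)$ be the class of graphs with $\omega_r(G)\le a(r+1)^c$ for all $r\ge0$.
\end{df}

The class ${\cal K}(a,c)$ is subgraph-closed.
Since $\omega_r(G)\le2\nabla_r(G)+1$, every class of polynomial expansion is contained in some ${\cal K}(a,c)$.

\subsection{Our contribution and related work}

The problem we settle was posed in~\cite{Dvo18} and is Conjecture~1 of~\cite{Dvo22}.

\begin{conj}[Dvo\v{r}\'ak]\label{conj}
For every polynomial $p$ there is a function $q$ with the following property.
If $\nabla_r(G)\le p(r)$ for all $r$, then for every cost $\rho$ and every integer $t\ge1$, the graph $G$ has a balanced separator that is $(\rho/t)$-cheap with $q(t)$ outliers.
\end{conj}

We prove it for arbitrary weights, and with a polynomial $q$.

\begin{thm}\label{th:main}
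Let $t\ge2$ be an integer.
\begin{itemize}
\item[(i)] There is a constant $C=C(a,c)$ such that $\eta(G,t)\le C(t\log t)^{2c+1}$ for every $G\in{\cal K}(a,c)$.
\item[(ii)] For every function $h$ with $\log h(r)=o(r)$, the number $\eta(G,t)$ is bounded on the class of graphs with $\omega_r(G)\le h(r)$ for all $r$.
\end{itemize}
In both cases the separator and its outliers can be found in deterministic polynomial time.
\end{thm}

Part (ii) fails for exponential $h$, as cubic expanders show.
Part (i) is optimal up to one logarithm, already for unit costs and weights.

\begin{thm}\label{th:lower}
For every $c\ge0$ there are $a,b>0$ such that, for every sufficiently large $t$, some $G\in{\cal K}(a,c)$ has $\eta(G,t)\ge b\,t\,(t\log t)^{2c}$.
\end{thm}

The conjecture can be read as saying that small separators imply cheap ones.
For sparse graphs, we show that this holds even if the separators are only barely sublinear.

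\begin{thm}\label{th:loglog}
Let ${\cal C}$ be a subgraph-closed class whose $n$-vertex members have $O(n)$ edges and balanced separators of size $o(n/\log\log n)$.
Then $\eta(G,t)$ is bounded on ${\cal C}$ for every $t$.
\end{thm}

In Section~\ref{sc:cons} we deduce results on edge separators and hyperfiniteness, and show that the outliers can be chosen before the costs are known.

\paragraph{Related work}
Conjecture~\ref{conj} arose as a weakening of a conjecture on fractional treewidth-fragility~\cite{Dvo16}.
Its conclusion was known for the classes that have this stronger property, which include proper minor-closed classes~\cite{DDO04} and bounded-degree classes of polynomial expansion~\cite{Dvo16}.
Our proofs do not use fragility, and we make no claim about it.

For general classes of polynomial expansion, Dvo\v{r}\'ak obtained $\mathrm{poly}(t\log n)$ outliers in~\cite{Dvo18}.
The best earlier bound we know of is $\exp(\mathrm{poly}(t))\cdot\log^{(i)}n$, where $\log^{(i)}$ is the $i$-fold iterated logarithm and $i$ is any fixed integer~\cite{Dvo22}.
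Theorem~\ref{th:main} removes both the dependence on $n$ and the exponential dependence on $t$.

Our algorithm follows the scheme of Plotkin, Rao, and Smith~\cite{PRS94}, which alternates between growing a clique minor and cutting off a poorly expanding set.
The versions with costs in~\cite{Dvo18,Dvo22} follow it too.
We add two rules.
Each new branch set starts at a most expensive remaining vertex, and a branch set is cut off by a boundary-to-size rule similar to that of~\cite{Ito15}.
The depth of the minor then depends on the cost of the current vertex instead of on $n$.

The exponent in Theorem~\ref{th:lower} reflects the known sharpness of the unweighted theorem of~\cite{PRS94}; see~\cite{Dvo21}.
We include a direct construction for completeness.
The proof of Theorem~\ref{th:loglog} routes paths along random walks conditioned on their ends, a device used by Broder, Frieze, and Upfal~\cite{BFU94}.

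\section{Cheap Separators and a Contraction Algorithm}

All statements about costs are trivial if $\rho(V)=0$, and are invariant under scaling.
In this section and the next we therefore assume $\rho(V)=1$.

\subsection{Cost bounding}

The following lemma plays the role of the degree truncation in~\cite{Ito15}.

\begin{lm}\label{lm:trunc}
Let $Q\subseteq V$, and suppose that for every $K\ge1$ at most $M(K)$ vertices of $Q$ have cost at least $1/K$.
Then for every integer $k\ge0$, the vertices of $Q$ of cost less than $2^{-k}$ have total cost at most $\sum_{i\ge k}2^{-i}M(2^{i+1})$.
\end{lm}

\noindent{\em Proof}:
At most $M(2^{i+1})$ vertices of $Q$ have cost in $[2^{-i-1},2^{-i})$.
Sum over $i\ge k$. \qed\\

The costs of the whole graph need not obey any useful tail bound.
Our task is to find a separator whose expensive part does.

\subsection{Contraction, bags, and cutting}

Fix an integer $t\ge2$.
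The algorithm maintains a partition of $V$ into four sets: the \emph{remaining} set $R$, the \emph{discarded} set $A$, the \emph{boundary} set $B$, and the union $Q$ of a family ${\cal Q}$ of disjoint \emph{bags}.
Each bag is connected and has a distinguished \emph{center}.
Any two bags are joined by an edge, so contracting the bags gives a clique.

To \emph{cut} a set $X$ means to compute $Y=N_R(X)$, add $X$ to $A$, add $Y$ to $B$, and remove $X\cup Y$ from $R$.
Given a current vertex $v\in R$, the \emph{seeds} are the sets $\{v\}$ and $N_R(S)$ for $S\in{\cal Q}$.
A \emph{ball} is the set of all vertices at distance at most $j$ from one seed in $G[R]$, for some $j\ge0$.

\begin{tabbing}
00\quad\=\quad\=\quad\=\kill
\textbf{procedure} {\sc ExpensiveFirst}$(G,w,\rho,t)$\\
\textbf{begin}\\
1\>$R:=V$, $A:=\emptyset$, $B:=\emptyset$, ${\cal Q}:=\emptyset$\\
2\>\textbf{while} $w(R)>w(V)/2$ and $\rho(R)>0$ \textbf{do}\\
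3\>\>let $v$ be a vertex of largest cost in $R$\\
4\>\>\textbf{if} a bag $S$ has $\rho(N_R(S))\le\rho(S)/t$ \textbf{then} delete $S$ from ${\cal Q}$ and cut $S$\\
5\>\>\textbf{else if} a ball $X$ has $w(X)\le w(V)/2$ and $\rho(N_R(X))\le\rho(X)/t$ \textbf{then} cut $X$\\
6\>\>\textbf{else} for each bag $S$, take a shortest path in $G[R]$ from $v$ to $N_R(S)$;\\
 \>\>\>remove $v$ and these paths from $R$, and make their union a bag with center $v$\\
7\>\textbf{enddo}\\
8\>\textbf{if} $\rho(R)=0$ \textbf{then} $B:=B\cup R$, $R:=\emptyset$\\
9\>\textbf{return} $B$ and $Q$\\
\textbf{end.}
\end{tabbing}

Since $R$ only shrinks, line~3 has two consequences.
The center of a bag is a most expensive vertex of that bag, and the centers are chosen in order of nonincreasing cost.
All centers have positive cost.
For $K\ge1$, put
$$
r(K)=2\lceil t\log(tK)\rceil ,\qquad M(K)=r(K)\cdot\omega_{r(K)}(G)^2 .
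$$

\begin{lm}\label{lm:paths}
Whenever line~6 is reached, the paths it asks for exist and have length at most $r(1/\rho(v))$.
\end{lm}

\noindent{\em Proof}:
Let $K=1/\rho(v)$ and $\ell=\lceil t\log(tK)\rceil$.
Every bag $S$ contains its center, so $\rho(S)\ge\rho(v)$.
The test in line~4 failed, so $\rho(N_R(S))>\rho(v)/t$.
Hence every seed has cost at least $1/(tK)$.

Fix a seed, and let $X_j$ be the ball of radius $j$ around it.
Suppose that $w(X_\ell)\le w(V)/2$.
The test in line~5 failed for each of $X_0,\ldots,X_{\ell-1}$, and $X_{j+1}=X_j\cup N_R(X_j)$.
Using $(1+1/t)^t\ge2$, we get
$$
\rho(X_\ell)>(1+1/t)^\ell\cdot\frac1{tK}\ge\frac{2^{\ell/t}}{tK}\ge1,
$$
a contradiction.
So the ball of radius $\ell$ around every seed has weight greater than $w(V)/2$.
Any two such balls intersect, and thus $v$ is within distance $2\ell$ of each $N_R(S)$ in $G[R]$. \qed\\

Each iteration either shrinks $R$ or deletes a bag, and at most $n$ bags are created.
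Hence there are at most $2n$ iterations.
Each of them needs at most $n+1$ breadth-first searches, so the procedure runs in polynomial time.

\subsection{Proof of Theorem~\ref{th:main}}

We first establish two properties of the output.

\begin{lm}\label{lm:sep}
The set $B\cup Q$ is a $w$-balanced separator, and $\rho(B)\le1/t$.
\end{lm}

\noindent{\em Proof}:
We show that the following statements hold throughout.
\begin{itemize}
\item[(a)] There is no edge between $A$ and $R$.
\item[(b)] $\rho(B)\le\rho(A)/t$.
\item[(c)] Every component of $G[A]$ has weight at most $w(V)/2$.
\end{itemize}
Statement (a) is preserved by the definition of cutting.
Statement (b) is preserved by the tests in lines~4 and~5, and line~8 adds no cost.
For (c), only lines~4 and~5 change $A$.
After line~4, the whole new set $A$ is disjoint from the old set $R$, whose weight exceeds $w(V)/2$.
In line~5, the added set $X$ has weight at most $w(V)/2$, and by (a) it has no neighbor in the old set $A$.

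At the end $w(R)\le w(V)/2$.
By (a), every component of $G-(B\cup Q)$ lies in $A$ or in $R$.
The lemma now follows from (b) and (c). \qed

\begin{lm}\label{lm:tail}
For every $K\ge1$, at most $M(K)$ vertices of $Q$ have cost at least $1/K$.
\end{lm}

\noindent{\em Proof}:
Let $r=r(K)$ and $\omega=\omega_r(G)$.
Call a bag \emph{expensive} if its center has cost at least $1/K$.
Every vertex that we have to count lies in an expensive bag.
By Lemma~\ref{lm:paths}, an expensive bag has radius at most $r$.
The bags present at any one time are pairwise adjacent, so at most $\omega$ of them are expensive.

When an expensive bag is created, all the bags already present are expensive as well, because their centers were chosen earlier.
There are thus at most $\omega-1$ of them, and the new bag has at most $1+(\omega-1)r\le\omega r$ vertices.
Hence the expensive bags in the final family contain at most $\omega^2r$ vertices. \qed\\

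\noindent{\em Proof of Theorem~\ref{th:main}}:
Run the procedure with $2t$ in place of $t$, and define $r$ and $M$ accordingly.
By Lemma~\ref{lm:sep}, $B\cup Q$ is a $w$-balanced separator and $\rho(B)\le1/(2t)$.
Suppose that $k$ satisfies
\begin{equation}\label{eq:k}
\sum_{i\ge k}2^{-i}M(2^{i+1})\le\frac1{2t}.
\end{equation}
Take as outliers the vertices of $Q$ of cost at least $2^{-k}$.
By Lemmas~\ref{lm:trunc} and~\ref{lm:tail}, there are at most $M(2^k)$ of them, and the rest of $B\cup Q$ costs at most $1/t$.
It remains to choose $k$.

(i) The constants below depend only on $a$ and $c$.
We have $r(2^i)=O(t(i+\log t))$, and therefore $M(2^i)=O\bigl((t(i+\log t))^{2c+1}\bigr)$.
For $k\ge\log t$, the left side of (\ref{eq:k}) is
$$
O\Bigl(t^{2c+1}\sum_{i\ge k}i^{2c+1}2^{-i}\Bigr)=O\bigl(t^{2c+1}2^{-k/2}\bigr).
$$
Thus (\ref{eq:k}) holds for $k=\lceil\kappa\log t\rceil$, where $\kappa=\kappa(a,c)$ is large enough.
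For this $k$ we have $M(2^k)=O((t\log t)^{2c+1})$.

(ii) For fixed $t$ we have $r(2^i)=\Theta(i)$.
Hence $M(2^i)\le r(2^i)h(r(2^i))^2=2^{o(i)}$, uniformly in $G$.
The series in (\ref{eq:k}) is therefore dominated by a convergent series that depends only on $h$ and $t$.
So $k$ and $M(2^k)$ can be bounded in terms of $h$ and $t$.

The algorithm does not need to know $k$.
It declares the vertices of $Q$ to be outliers in order of decreasing cost, until the rest of $Q$ costs at most $1/(2t)$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

There are constants $\alpha>0$ and $m_0$ such that, for every even $m\ge m_0$, there is a cubic graph $\Gamma$ on $m$ vertices in which every set $X$ of at most $m/2$ vertices has at least $\alpha|X|$ outgoing edges~\cite{Bol88}.
Choose $\beta>0$ with $200\beta(1+3/\alpha)\le1/100$.
Let $L=\lfloor\beta t/5\rfloor$, and let $m$ be the least even integer that is at least $m_0$ and at least $(L\log L)^{2c}$.

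Replace each vertex of $\Gamma$ by an $L\times L$ grid, and assign three sides of the grid to its three edges.
Replace each edge by a \emph{bundle} of $L$ disjoint paths, each with $L$ inner vertices, which join the two assigned sides in order.
In each of the two grids, the paths of a bundle extend distinct rows or distinct columns.
The resulting graph $G$ has $n=5mL^2/2$ vertices.

\begin{lm}\label{lm:lowexp}
$G\in{\cal K}(a,c)$ for some $a=a(c)$.
\end{lm}

\noindent{\em Proof}:
A complete depth-$r$ minor, of order $h$ say, lies within distance $3r+1$ of one vertex.
Passing from one grid to another takes more than $L$ steps.
So the minor lies in the grids and bundles of a connected subgraph of $\Gamma$ with $e=O(\min\{m,2^{3r/L}\})$ edges.
Drawing the grids on disks and the bundles on bands embeds this part of $G$ in a surface of Euler genus at most $e$.
Euler's formula then gives $h\le4+\sqrt{6e}$.

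If $c=0$ or $r<L$, then $h=O(1)$.
If $L\le r\le\frac c3L\log L$, then $e=O(L^c)$ and so $h=O(r^c)$.
For larger $r$ we have $h=O(\sqrt m)=O((L\log L)^c)=O(r^c)$. \qed

\begin{lm}\label{lm:lowsep}
If $|S|\le\beta mL$, then $G-S$ has a component with more than $2n/3$ vertices.
\end{lm}

\noindent{\em Proof}:
Call a vertex $x$ of $\Gamma$ \emph{bad} if its grid and its three bundles contain at least $L/100$ vertices of $S$, and \emph{good} otherwise.
There are at most $200\beta m$ bad vertices.
If $x$ is good, then at least $0.99L$ rows and $0.99L$ columns of its grid avoid $S$.
All these rows and columns lie in one component $C_x$ of $G-S$.
If $x$ and $y$ are good and adjacent, then at least $0.97L$ paths of their bundle avoid $S$ and extend such a row or column at both ends.
In particular $C_x=C_y$.

Delete the bad vertices from $\Gamma$.
By expansion, the components with at most $m/2$ vertices contain at most $(3/\alpha)\cdot200\beta m$ vertices in total.
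Hence one component has at least $0.99m$ vertices, and it contains at least a $0.98$ fraction of the edges of $\Gamma$.
The corresponding component of $G-S$ has at least $0.97\cdot0.98\,n>2n/3$ vertices. \qed\\

\noindent{\em Proof of Theorem~\ref{th:lower}}:
Take $w\equiv\rho\equiv1$.
By Lemma~\ref{lm:lowsep}, every balanced separator has more than $\beta mL$ vertices, while $n/t\le\beta mL/2$.
So at least $\beta mL/2=\Omega(t(t\log t)^{2c})$ outliers are needed.
By Lemma~\ref{lm:lowexp}, $G\in{\cal K}(a,c)$. \qed

\section{Classes with Barely Sublinear Separators}

In this section we fix ${\cal C}$ as in Theorem~\ref{th:loglog} and an integer $t\ge2$.
Let $d\ge1$ be such that every $n$-vertex member of ${\cal C}$ has at most $dn$ edges.
We again cut off sets with small boundary and remove the most expensive vertices first.
This time the tail bound comes from random walks.

We use two known facts.
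If every subgraph of a graph has a balanced separator of size at most $k$, then the graph has treewidth at most $15k$~\cite{DN19}.
A graph of treewidth $k$ has a $w$-balanced separator of size at most $k+1$ for every $w$~\cite{RS86}.
Consequently,
\begin{equation}\label{eq:tw}
\begin{array}{c}
\mbox{every $n$-vertex graph in ${\cal C}$ has, for every $w$,}\\
\mbox{a $w$-balanced separator of size $o(n/\log\log n)$,}
\end{array}
\end{equation}
where the bound depends only on ${\cal C}$.

\subsection{Load bounding and expanding sets}

Let $G\in{\cal C}$, and give each edge the \emph{capacity} $\mu(uv)=\min\{\rho(u),\rho(v)\}$.
Let $D=2dt$.
A vertex $v$ is \emph{overloaded} if the edges at $v$ have total capacity greater than $D\rho(v)$.

\begin{lm}\label{lm:over}
The overloaded vertices have total cost at most $1/t$.
\end{lm}

\noindent{\em Proof}:
Let $V_\theta=\{v\in V\mid\rho(v)>\theta\}$. Then
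$$
\sum_{e\in E}\mu(e)=\int_0^\infty|E(G[V_\theta])|\,\mathrm{d}\theta\le d\int_0^\infty|V_\theta|\,\mathrm{d}\theta=d .
$$
Each edge has two ends, so the overloaded vertices cost at most $2d/D$. \qed\\

Let $\mu(X,X')$ denote the total capacity of the edges between $X$ and $X'$.
A set $R\subseteq V$ is \emph{expanding} if $\mu(X,X')>\min\{\rho(X),\rho(X')\}/t$ for every partition of $R$ into nonempty sets $X$ and $X'$.

\begin{lm}\label{lm:top}
There is $j_0=j_0({\cal C},t)$ such that the following holds for all integers $j\ge j_0$.
Let $R$ be an expanding set whose vertices are not overloaded and have costs in $(0,2^{-j}]$.
Then the vertices of $R$ of cost greater than $2^{-j-1}$ have total cost at most $j^{-2}$.
\end{lm}

\noindent{\em Proof}:
Suppose not.
We construct a subgraph of $G$ that violates (\ref{eq:tw}).
Asymptotic notation refers to $j\to\infty$, with constants depending only on ${\cal C}$ and $t$.

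\medskip\noindent{\em Terminals.}
Let $\pi(v)=\rho(v)/\rho(R)$ for $v\in R$, and let $x=2^{-j}/\rho(R)$.
Then $\pi(v)\le x$ for all $v\in R$.
Since $j^{-2}<\rho(R)\le1$, the number $N=\lfloor1/(xj^2)\rfloor$ satisfies $\lfloor2^j/j^4\rfloor\le N\le2^j/j^2$.
By assumption, more than $2^j/j^2$ vertices of $R$ have cost greater than $2^{-j-1}$.
Let $T$ consist of $N$ of them, and let $s=\pi(T)$.
Every $v\in T$ has $\pi(v)>x/2$, so for large $j$,
$$
Nx/2\le s\le Nx\qquad\mbox{and}\qquad 1/(4j^2)\le s\le1/j^2 .
$$

\medskip\noindent{\em The walk.}
Define a Markov chain $P$ on $R$ by $P(u,v)=\mu(uv)/(2D\rho(u))$ for adjacent $u,v\in R$; with the remaining probability it stays at $u$.
It is reversible with respect to $\pi$.
No vertex is overloaded, so the chain stays put with probability at least $1/2$, and its eigenvalues are nonnegative.
Since $R$ is expanding, its conductance is at least $\Phi=1/(2Dt)$.
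By the Cheeger inequality for reversible chains~\cite{SJ89}, its second eigenvalue is at most $\lambda=1-\gamma$, where $\gamma=\Phi^2/2$.
Norms and inner products below are those of $L^2(\pi)$.
For $X\subseteq R$ and $i\ge0$ we thus have
\begin{equation}\label{eq:mix}
\|P^i1_X-\pi(X)\|\le\lambda^i\sqrt{\pi(X)} .
\end{equation}

Let $\ell=2\lceil(10/\gamma)\ln j\rceil$, so that $\ell=O(\log j)$ and $\lambda^{\ell/2}\le j^{-10}$.
A \emph{route} is a stationary walk of $\ell$ steps, conditioned to start and end in $T$.
The conditioning event has probability $\langle1_T,P^\ell1_T\rangle$, which lies between $s^2$ and $s^2+\lambda^\ell s\le2s^2$.

Call $(T_1,T_2)$ a \emph{large pair} if $T_1$ and $T_2$ are disjoint subsets of $T$, each with at least $N/5$ vertices.
Then $\pi(T_1),\pi(T_2)\ge s/10$, and (\ref{eq:mix}) gives
$$
\langle1_{T_1},P^\ell1_{T_2}\rangle\ge s^2/100-\lambda^\ell s\ge s^2/128 .
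$$
So a route goes from $T_1$ to $T_2$ with probability at least $1/256$.

\medskip\noindent{\em Overlap of routes.}
Let $p_u$ be the probability that a route visits $u$.
Put $g_i=P^i1_T$ and $H=\sum_{i=0}^\ell g_ig_{\ell-i}$.
By reversibility, a stationary walk starts in $T$, is at $u$ at time $i$, and ends in $T$ with probability $\pi(u)g_i(u)g_{\ell-i}(u)$.
Hence $p_u\le\pi(u)H(u)/s^2$.

For $i\le\ell/2$, we use $0\le g_i\le1$ and (\ref{eq:mix}) to get
$$
\|g_ig_{\ell-i}\|\le s\|g_i\|+\|g_{\ell-i}-s\|\le s^2+\lambda^is^{3/2}+j^{-10}s^{1/2}.
$$
The terms with $i>\ell/2$ are symmetric. Therefore
$$
\|H\|\le s^{3/2}\Bigl(\frac2\gamma+(\ell+1)\bigl(s^{1/2}+j^{-10}/s\bigr)\Bigr)=O(s^{3/2}),
$$
and
\begin{equation}\label{eq:overlap}
\sum_{u\in R}p_u^2\le\frac{x\|H\|^2}{s^4}=O(x/s)=O(1/N).
\end{equation}

\medskip\noindent{\em The subgraph.}
Sample $2^{13}N$ independent routes, and let $y_u$ be the number of them that visit $u$.
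For a fixed large pair, the expected number of routes from $T_1$ to $T_2$ is at least $32N$.
By the Chernoff bound, this number is below $16N$ with probability at most $e^{-4N}$.
There are at most $3^N$ large pairs, and $3^Ne^{-4N}<1/2$.
By (\ref{eq:overlap}), the expectation of $\sum_uy_u(y_u-1)$ is $O(N)$, and this sum is at most twice its expectation with probability at least $1/2$.
So we can fix routes such that
\begin{itemize}
\item[(a)] every large pair is joined by at least $16N$ routes, and
\item[(b)] $\sum_uy_u(y_u-1)=O(N)$.
\end{itemize}

Let $F\in{\cal C}$ be the subgraph formed by $T$ and these routes.
It has between $N$ and $O(N\log j)$ vertices, and $\log\log N=\Theta(\log j)$.
By (\ref{eq:tw}), applied with the weight $1_T$, there is a set $S$ of size $o(N)$ such that every component of $F-S$ contains at most $N/2$ vertices of $T$.

Collect components of $F-S$ one by one until they contain at least $N/5$ vertices of $T$.
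They then contain fewer than $7N/10$, so the other components contain at least $3N/10-|S|\ge N/5$.
This gives a large pair such that every route joining it meets $S$.
By (a), the Cauchy--Schwarz inequality, and (b),
$$
16N\le\sum_{u\in S}y_u\le|S|+\Bigl(|S|\sum_uy_u(y_u-1)\Bigr)^{1/2}=o(N).
$$
This is a contradiction for large $j$. \qed

\subsection{Proof of Theorem~\ref{th:loglog}}

Take $j_0\ge t+1$ as in Lemma~\ref{lm:top}.
Let $Z$ be the set of vertices of cost greater than $2^{-j_0}$, so that $|Z|<2^{j_0}$.
Initially, let $S$ consist of $Z$, the overloaded vertices, and the vertices of cost zero, and let $R=V\setminus S$.
While $w(R)>w(V)/2$, apply one of the following steps.
\begin{itemize}
\item If $R$ is not expanding, take a partition $X,X'$ witnessing this, with $w(X)\le w(X')$.
Add a cheaper end of every edge between $X$ and $X'$ to $S$.
Discard $X$, and replace $R$ by $X'\setminus S$.
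\item If $R$ is expanding, let $j\ge j_0$ be such that the largest cost in $R$ lies in $(2^{-j-1},2^{-j}]$.
Move all vertices of $R$ with cost in this interval to $S$.
\end{itemize}
Each step shrinks $R$, so the process ends.
Every component of $G-S$ then lies in the final set $R$ or in a single discarded set.
Each of these sets has weight at most $w(V)/2$, so $S$ is a $w$-balanced separator.

The overloaded vertices cost at most $1/t$ by Lemma~\ref{lm:over}.
A step of the first kind adds cost at most $\mu(X,X')\le\rho(X)/t$.
The discarded sets are disjoint, so these steps add at most $1/t$ in total.
Each value of $j$ occurs in at most one step of the second kind.
By Lemma~\ref{lm:top}, these steps add at most $\sum_{j\ge j_0}j^{-2}\le1/(j_0-1)\le1/t$.
Thus $\rho(S\setminus Z)\le3/t$.
Replacing $t$ by $3t$ proves the theorem. \qed

\section{Hubs and Hyperfiniteness}\label{sc:cons}

In this section $G\in{\cal K}(a,c)$ and $n\ge2$, and $q(t)=C(t\log t)^{2c+1}$ is the bound of Theorem~\ref{th:main}(i).
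The first consequence is the version of Dvo\v{r}\'ak's edge separator theorem~\cite{Dvo22} that does not depend on $n$.

\begin{cor}
For every integer $t\ge1$, one can delete at most $q(2t)$ vertices and at most $|E|/t$ edges so that every component has at most $n/2$ vertices.
\end{cor}

\noindent{\em Proof}:
Apply Theorem~\ref{th:main} with parameter $2t$, unit weights, and the degrees as costs.
Delete the outliers, and delete all edges at the other vertices of the separator. \qed\\

Next we show that one small set of hubs serves all cost functions.

\begin{cor}
For every $w$ and every integer $t\ge2$, there are a set $Z^*$ with $|Z^*|\le t\,q(t)$ and a random set $X$ with the following properties.
The set $Z^*\cup X$ is always a $w$-balanced separator, and $\Pr[v\in X]\le2/t$ for every $v\in V$.
\end{cor}

\noindent{\em Proof}:
Consider the pairs $(Z,Y)$ such that $|Z|\le q(t)$ and $Z\cup Y$ is a $w$-balanced separator.
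By Theorem~\ref{th:main}, for every probability distribution $\rho$ on $V$ some such pair has $\rho(Y)\le1/t$.
By the minimax theorem, there is a random such pair with $\Pr[v\in Y]\le1/t$ for all $v$.
Let $Z^*=\{v\mid\Pr[v\in Z]>1/t\}$ and $X=(Z\cup Y)\setminus Z^*$.
Since the expected size of $Z$ is at most $q(t)$, we have $|Z^*|\le t\,q(t)$. \qed\\

Finally, the recursion of Lipton and Tarjan~\cite{LT80} gives hyperfiniteness with costs.

\begin{cor}\label{cor:hyp}
Let $0<\epsilon\le1/2$ and $\tau>0$, and suppose that every vertex has cost at most $\tau$.
Then there is a set $X$ with $\rho(X)\le\epsilon\rho(V)$ such that every component of $G-X$ has cost $O\bigl(\tau\,\epsilon^{-(2c+2)}\log^{2c+1}(1/\epsilon)\bigr)$.
\end{cor}

\noindent{\em Proof}:
Let $\Psi(t)=t\,q(t)$ and $t_i=2^i\lceil16(c+1)/\epsilon\rceil$.
Note that $\Psi(t_{i+1})\le2^{4c+3}\Psi(t_i)$.
While some component $U$ has cost at least $\tau\Psi(t_0)$, choose $i$ with $\tau\Psi(t_i)\le\rho(U)<\tau\Psi(t_{i+1})$.
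Apply Theorem~\ref{th:main} to $G[U]$ with $w=\rho$ and parameter $t_i$, and delete the separator.
Including the outliers, it costs at most $\rho(U)/t_i+\tau q(t_i)\le2\rho(U)/t_i$.

Each step at least halves the cost of a component.
So a vertex lies in at most $4c+4$ processed components with the same $i$.
The total cost is therefore at most $\rho(V)\sum_{i\ge0}8(c+1)/t_i\le\epsilon\rho(V)$. \qed\\

Take the degrees as costs.
Then, in a graph of ${\cal K}(a,c)$ with maximum degree $\Delta$, deleting $\epsilon|E|$ edges leaves components of size $O(\Delta\epsilon^{-(2c+2)}\log^{2c+1}(1/\epsilon))$.
Stars show that the linear dependence on $\Delta$ is optimal.
If instead the degrees obey a power law with exponent greater than two, then the truncation of~\cite{Ito15} first reduces $\Delta$ to a function of $\epsilon$, and the same bound applies.

\section{Summary and future work}

We proved Conjecture~\ref{conj}, and determined the number of outliers needed in ${\cal K}(a,c)$ up to a factor $O(\log t)$ (Theorems~\ref{th:main} and~\ref{th:lower}).
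We also showed that boundedly many outliers suffice for sparse classes with separators of size $o(n/\log\log n)$ (Theorem~\ref{th:loglog}).
In both upper bounds, the vertices are treated in order of decreasing cost, and the part of the separator that is not charged to a discarded set has a convergent tail.

We have not closed the logarithmic gap between Theorems~\ref{th:main} and~\ref{th:lower}.
We also have not determined whether $n/\log\log n$ is the correct threshold in Theorem~\ref{th:loglog}, or whether the linear bound on the number of edges is needed there.

\end{document}
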